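\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\mathcal{U}}
\newcommand{\us}{\mathbf{U}}
\newcommand{\vs}{\mathbf{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\dl}{\dim_{\mathrm{loc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{On the common univoque bases of real numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an integer $M\ge1$ and $x\in(0,1]$, let $\ub(x)$ be the set of bases $q\in(1,M+1]$ in which $x$ has exactly one expansion with digits $0,1,\ldots,M$. Hu, Huang and Kong showed that $\ub(x_1)\cap\dots\cap\ub(x_k)$ has Hausdorff dimension one if every $x_i$ has a finite expansion in base $M+1$. We prove this for arbitrary $x_1,\ldots,x_k$.

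Our main result is that codimensions add in the intersection of two such sets. Let $U_q$ be the set of numbers with a unique expansion in base $q$. For any $x\ne y$, and all $q\in\ub(x)\cap\ub(y)$ near $M+1$ outside a set of dimension less than one,
\[
\lim_{\delta\to0}\dim_H\big(\ub(x)\cap\ub(y)\cap(q-\delta,q+\delta)\big)=2\dim_HU_q-1 .
\]
As a consequence we obtain a version of Furstenberg's intersection inequality in the space of bases. No arithmetic condition is imposed on $x$ and $y$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\ge1$ be an integer and let $q\in(1,M+1]$. A \emph{$q$-expansion} of a real number $x$ is a sequence $(a_i)$ of digits from $\{0,1,\ldots,M\}$ such that
\[
x=\sum_{i=1}^\infty\frac{a_i}{q^i}=:\pi_q((a_i)).
\]
Such a sequence exists precisely when $0\le x\le M/(q-1)$.

The study of these expansions goes back to R\'enyi \cite{Re} and Parry \cite{Pa}. In a non-integer base most numbers have many expansions, and the exceptions form the \emph{univoque set}
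\[
U_q:=\{x: x\text{ has exactly one $q$-expansion}\}.
\]
Its Hausdorff dimension $d(q):=\dim_HU_q$ was computed by Komornik, Kong and Li \cite{KKL}. It depends continuously on $q$ (see also \cite{AK1}), and $d(M+1)=1$.

One can also fix the number and vary the base. For $x\in(0,1]$ put
\[
\ub(x):=\{q\in(1,M+1]: x\in U_q\}.
\]
For $M=1$, Dar\'oczy and K\'atai \cite{DK} showed that $\dim_H\ub(1)=1$, and L\"u, Tan and Wu \cite{LTW} proved the same for $0<x<1$. Finer information is carried by the local dimension
\[
\dl(E,q):=\lim_{\delta\to0}\dim_H\big(E\cap(q-\delta,q+\delta)\big).
\]
By the work of Kalle, Kong, Li and L\"u \cite{KKLL}, $\dl(\ub(1),q)=d(q)$ whenever the entropy of the univoque set is not locally constant at $q$. Allaart and Kong \cite{AK2} treated the remaining bases, and Kong, Li, L\"u, Wang and Xu \cite{KLLWX} studied $\dl(\ub(x),q)$ for general $x$.

Much less is known about the set of \emph{common} univoque bases
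\[
\ub(x_1,\ldots,x_k):=\ub(x_1)\cap\dots\cap\ub(x_k).
\]
The closest earlier result is due to Hu, Huang and Kong \cite{HHK}. They proved that this set has dimension one when the $x_i$ are rationals with finite expansions in base $M+1$. Their theorem leaves open the case of arbitrary points and, to our knowledge, the local dimension of the intersection below $M+1$ has not been computed for any pair of distinct points. Our first result removes the arithmetic assumption.

\begin{main}\label{t1}
For any $x_1,\ldots,x_k\in(0,1]$ and any $q_0<M+1$,
\[
\dim_H\big(\ub(x_1,\ldots,x_k)\cap(q_0,M+1)\big)=1 .
\]
\end{main}

\begin{remark}
The proof is an elementary construction in the spirit of Newhouse thickness. Thickness was used by Jiang, Kong and Li \cite{JKL} for the analogous question on the parameters of a family of Cantor sets that contain given points.
\end{remark}

Our second and main result gives the exact size of the intersection for two points.

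\begin{main}\label{t2}
Let $x,y\in(0,1]$ be distinct. There exist $q_0<M+1$ and $\gamma<1$ such that, for all $q\in\ub(x,y)\cap(q_0,M+1)$ outside a set of Hausdorff dimension at most $\gamma$,
\[
\dl(\ub(x),q)=\dl(\ub(y),q)=d(q)\qquad\text{and}\qquad\dl(\ub(x,y),q)=2d(q)-1 .
\]
\end{main}

\begin{remark}\mbox{}
\begin{enumerate}
\item By Theorem \ref{t1}, the bases at which these formulas hold form a set of dimension one in every left neighbourhood of $M+1$.
\item The theorem applies to every pair $x\ne y$, including rationally dependent pairs such as $y=2x$.
\end{enumerate}
\end{remark}

Furstenberg \cite{Fu} conjectured, and Shmerkin \cite{Sh2} and Wu \cite{Wu} proved, that
\[
\dim_H(A\cap B)\le\max\{0,\dim_HA+\dim_HB-1\}
\]
for closed sets $A,B\subset\R/\mathbb Z$ invariant under multiplication by $2$ and by $3$, respectively. Theorem \ref{t2} yields a counterpart in the space of bases, together with a dichotomy valid at every base near $M+1$.

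\begin{main}\label{t3}
In Theorem \ref{t2} one can choose $q_0$ and $\gamma$ so that the following statements also hold.
\begin{enumerate}[{\rm(i)}]
\item For every open interval $I\subset(q_0,M+1)$,
\[
\dim_H(\ub(x,y)\cap I)\le\max\big\{\gamma,\ \dim_H(\ub(x)\cap I)+\dim_H(\ub(y)\cap I)-1\big\}.
\]
\item For every $q\in(q_0,M+1]$ we have $2d(q)-1>\gamma$, and $\dl(\ub(x,y),q)$ is either equal to $2d(q)-1$ or at most $\gamma$.
\end{enumerate}
\end{main}

Let us indicate where the difficulty lies. Near a common base $q$, the sets $\ub(x)$ and $\ub(y)$ look like two affine copies of $U_q$, with a relative scale $t(q)$ that depends on all digits of $x$ and $y$. The two copies have the same contraction ratio, so there is no multiplicative independence to use. Neither their relative scale nor their relative position can be perturbed. We deal with the scale by showing that the function $t$ has too many jumps to stay close to rational functions of $q$. We deal with the position by constructing a recurrent compact set of positions, in the sense of Moreira and Yoccoz \cite{MY}, on which the branching rate is almost optimal. This step uses a Markov chain on positions, an idea going back to \cite{Fu}, and the extension of Hochman's theorem \cite{Ho} to ergodic measures by Jordan and Rapaport \cite{JR}.

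Section \ref{s2} collects the quoted results and some basic estimates. Theorem \ref{t1} is proved in Section \ref{s3}. Section \ref{s4} contains an auxiliary proposition on the scale $t(q)$, and Section \ref{s5} treats intersections at a fixed base. Theorems \ref{t2} and \ref{t3} follow in Section \ref{s6}, and two questions are raised in Section \ref{s7}.

\section{Unique expansions and cylinders of bases}\label{s2}

From now on $m:=M+1$, and all bases lie in $[3/2,m]$. We write
\[
b(q):=\frac M{q-1},\qquad \ep(q):=b(q)-1=\frac{m-q}{q-1}.
\]
Unless stated otherwise, $C$ and the constants implied by $O(\cdot)$ and $\asymp$ depend only on $M$ and the given points. The phrase ``close to $m$'' means ``in $(q_0,m]$'', where $q_0<m$ depends on the same data and will be increased finitely many times.

\subsection{Unique expansions}
Let $\us_q$ be the set of $q$-expansions of the points of $U_q$. Write $\LL_n(\cdot)$ for the set of words of length $n$ occurring in a set of sequences, and put
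\[
H(q):=\lim_{n\to\infty}\tfrac1n\log\#\LL_n(\us_q)=\inf_{n\ge1}\tfrac1n\log\#\LL_n(\us_q).
\]
Let $\alpha(q)$ be the lexicographically largest $q$-expansion of $1$ that does not end in $0^\infty$. Let $\vs_q$ consist of the sequences $(a_i)$ such that all shifts of $(a_i)$ and of $(M-a_i)$ are lexicographically at most $\alpha(q)$. Then $\pi_q\le1$ on $\vs_q$ (cf.~\cite{Pa}), and $\alpha(q)\to M^\infty$ as $q\to m$.

\begin{lemma}\label{l21}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The sets $\us_q$ increase with $q$. The function $H$ is continuous, $H(q)=\log m$ if and only if $q=m$, and $d(q)=H(q)/\log q$.
\item If $q$ is close to $m$ and $\eta>0$, there is $p<q$ such that $\vs_p$ is a transitive subshift of finite type with entropy $H(p)>H(q)-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) see \cite{KKL,AK1}. By \cite[Lemma 5.1]{ABK}, $\vs_p$ is a transitive subshift of finite type when $p$ is close to $m$ and is the left endpoint of a maximal interval $[p,p']$ on which $H$ is constant. Every $q$ close to $m$ either lies in some $(p,p']$ or is an increasing limit of such left endpoints; see \cite[Section 2.3]{KKLL}. This gives (ii).
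\end{proof}

\subsection{Cylinders of bases}
For a word $w=w_1\ldots w_n$ put $\pi_q(w):=\sum_{i\le n}w_iq^{-i}$ and
\[
S_w^q(z):=\pi_q(w)+q^{-n}z,\qquad X_w(q):=q^n(x-\pi_q(w)).
\]
Some $q$-expansion of $x$ begins with $w$ if and only if $0\le X_w(q)\le b(q)$. The \emph{cylinder} of $x$ of level $n$ given by $w$ is the set of $q$ for which \emph{every} $q$-expansion of $x$ begins with $w$. It is described by the conditions
\begin{equation}\label{e21}
0\le X_{w_1\ldots w_j}\le b,\qquad X_{w_1\ldots w_j}<1\ \text{ if }w_j<M,\qquad X_{w_1\ldots w_j}>\ep\ \text{ if }w_j>0
\end{equation}
for $1\le j\le n$. The last two conditions exclude the digits $w_j+1$ and $w_j-1$.

Differentiation gives
\begin{equation}\label{e22}
X_w'(q)=q^{n-1}\Big(\sum_{i\le n}iw_iq^{-i}+nq^{-n}X_w(q)\Big).
\end{equation}
The bracket is at least $x$ where $X_w\ge0$, and it is at most $C$ where $X_w\le b$. The functions $b$ and $\ep$ decrease. It follows that the set $\{0\le X_w\le b\}$ and all cylinders are intervals. On the former interval
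\begin{equation}\label{e23}
X_w'(q)\asymp q^n .
\end{equation}
Hence any two points $q,q'$ of it satisfy $q^n\asymp (q')^n$ and $|q-q'|=O(q^{-n})$.

If $q\in\ub(x)$ and $(a_i)$ is the $q$-expansion of $x$, we abbreviate $X_n(q):=X_{a_1\ldots a_n}(q)$. For $3/2<q<m$, the conditions \eqref{e21} show that $(a_i)$ ends neither in $0^\infty$ nor in $M^\infty$. So all these inequalities are strict, and $q$ is an interior point of each of its cylinders.

\begin{lemma}\label{l22}
Let $q<q'$ belong to $\ub(x)$, and put $\Delta=q'-q$. Suppose that the corresponding expansions $(a_i)$ and $(a_i')$ first differ at position $j$. Then $a_j<a_j'$ and
\begin{equation}\label{e24}
a_j'-a_j+X_j(q')-X_j(q)\asymp q^j\Delta .
\end{equation}
Moreover $\Delta=O(q^{-j})$, and the four non-negative numbers
\[
\ep(q'),\qquad X_j(q'),\qquad 1-X_j(q),\qquad b(q)-X_j(q)
\]
are $O(q^j\Delta)$.
\end{lemma}

\begin{proof}
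The left side of \eqref{e24} is the increment of $p\mapsto pX_{a_1\ldots a_{j-1}}(p)$ over $[q,q']$. So \eqref{e24} follows from \eqref{e23}, and it gives $\Delta=O(q^{-j})$. If $a_j'<a_j$, then $X_j(q')<1$ and this increment would be negative. Hence $a_j<a_j'$, and \eqref{e21} gives $X_j(q)<1$ and $X_j(q')>\ep(q')$. The last assertion now follows from \eqref{e24} and $\ep(q)=\ep(q')+O(\Delta)$.
\end{proof}

For a second point $y$ we define $Y_w$ and $Y_n$ in the same way. A \emph{joint cylinder} of level $n$ is the intersection of a cylinder of $x$ and a cylinder of $y$, both of level $n$. For $q\in\ub(x,y)$ let $I_n(q)$ be the one that contains $q$. If $(a_i)$ and $(c_i)$ are the $q$-expansions of $x$ and $y$, put
\[
A_x(q):=\sum_{i\ge1}ia_iq^{-i},\qquad A_y(q):=\sum_{i\ge1}ic_iq^{-i},\qquad t(q):=\frac{A_y(q)}{A_x(q)} .
\]
Since $A_x\asymp A_y\asymp1$, we can fix $T\ge1$ such that $t(q)\in[1/T,T]$ for all $q$.

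\begin{lemma}\label{l23}
Fix $K\ge1$ and let $q_*\in\ub(x,y)$. Let $w,w'$ be words of lengths $n,n+j\ge n_0$, with $|j|\le K$, whose first $n_0$ digits are those of the $q_*$-expansions of $x$ and $y$. Let $D$ be an interval on which $0\le X_w\le b$, and suppose $|Y_{w'}|\le K$ at some point of $D$. Then the oscillation of $Y_{w'}-q_*^jt(q_*)X_w$ on $D$ tends to zero as $n_0\to\infty$, uniformly in the other data.
\end{lemma}

\begin{proof}
We have $|D|=O(q^{-n})$ for $q\in D$, and $q\mapsto\pi_q(w')$ has bounded derivative. So $Y_{w'}$ is bounded on $D$ in terms of $K$. Also $|q-q_*|=O((2/3)^{n_0})$ on $D$. By \eqref{e22},
\[
X_w'(q)=q^{n-1}(A_x(q_*)+o(1)),\qquad Y_{w'}'(q)=q^{n+j-1}(A_y(q_*)+o(1)).
\]
Thus $Y_{w'}'=(q_*^jt(q_*)+o(1))X_w'$ on $D$. Since $X_w$ is increasing and bounded there, the lemma follows.
\end{proof}

\subsection{Self-similar measures}
Consider maps $F_\om(s)=\lambda s+\tau_\om$ of $\R$, where $0<\lambda<1$ and $\om$ runs over a finite set $\Omega$. Let $\Pi(\om_1\om_2\ldots)=\sum_i\tau_{\om_i}\lambda^{i-1}$. The \emph{natural measure} is the image under $\Pi$ of the uniform Bernoulli measure. The system is \emph{exponentially separated} if, for some $R$ and infinitely many $n$, the points $F_{\om_1}\circ\dots\circ F_{\om_n}(0)$ given by distinct words are at least $e^{-Rn}$ apart. We denote Shannon entropy by $\HH$.

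\begin{lemma}\label{l24}
There is a set $Z\subset(0,1)$ with $\dim_HZ=0$ such that the following statements hold for every exponentially separated system, with natural measure $\mu$.
\begin{enumerate}[{\rm(i)}]
\item If $\lambda\#\Omega>1$, then $\sup_{s,r}r^{-a}\mu([s-r,s+r])<\infty$ for every $a\in(0,1)$.
\item If $\lambda\#\Omega>1$ and $\lambda\notin Z$, then $\mu$ is absolutely continuous.
\item Let $(\om_i)$ be a stationary ergodic process with values in $\Omega$ and entropy $h$. Put $s_0=\Pi(\om_1\om_2\ldots)$ and $s_1=\Pi(\om_2\om_3\ldots)$. Then
\[
\HH(\om_1\mid s_1)-\HH(\om_1\mid s_0)=\min\{h,\log(1/\lambda)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is a case of \cite[Theorem 6.2]{Sh2}. In (iii), both sides equal $\log(1/\lambda)$ times the dimension of the law of $s_0$. For the left side this is \cite[Theorem 2.8]{FH}, and for the right side it is \cite[Theorem 1.1]{JR}.

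For (ii) we recall the argument of \cite{Sh1}, which rests on two results from Section 2 of that paper. First, there is a set $Z_0$ of dimension zero such that every non-atomic self-similar measure with a common ratio outside $Z_0$ has power Fourier decay. Second, the convolution of a measure with power Fourier decay and a measure of dimension one is absolutely continuous. Let $Z=\{\lambda:\lambda^k\in Z_0\text{ for some }k\}$, and choose $k$ with $\lambda^k(\#\Omega)^{k-1}>1$. Split the series defining $\Pi$ according to whether $k$ divides $i$. This writes $\mu$ as a convolution of two self-similar measures of ratio $\lambda^k$. The first has power Fourier decay, and the second has dimension one by (i).
\end{proof}

\section{Common bases of finitely many points}\label{s3}

We first show that a short interval of bases is cut at most once by the bases in which $x$ has a choice of digits.

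\begin{lemma}\label{l31}
There is $\kappa>0$ with the following property. Let $I$ be an interval in a cylinder of $x$ of level $n_1\ge1$, let $p=\inf I$, and suppose that
\[
|I|\le\kappa p^{-n}\qquad\text{and}\qquad\ep(p)m^{n-n_1}\le\kappa .
\]
Then there is a possibly empty interval $G\subset I$, with $|G|\le C\ep(p)p^{-n_1}$, such that $G$ meets no cylinder of level $n$ and each component of $I\setminus G$ lies in a cylinder of level $n$.
\end{lemma}

\begin{proof}
We may assume that $I$ does not lie in a cylinder of level $n$. Let $w$ be the longest word whose cylinder contains $I$, and let $j\in[n_1,n)$ be its length. The sets of $q\in I$ for which a given digit can follow $w$ are closed in $I$. Since $I$ is connected and $w$ is longest, two of them intersect. So for some $i\in\{1,\ldots,M\}$ the function $u(q)=qX_w(q)-i$ lies in $[0,\ep(q)]$ at some point of $I$.

Let $G=\{q\in I:0\le u(q)\le\ep(q)\}$. By \eqref{e23} this is an interval of length at most $C\ep(p)p^{-j}$, and on it both $i-1$ and $i$ can follow $w$. Also $|u|\le\ep(p)+C\kappa p^{j-n}$ on $I$. For small $\kappa$ this gives
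\[
q^{n-j}\big(|u(q)|+\ep(q)\big)<1\qquad\text{for }q\in I.
\]
To the right of $G$ the digit $i$ is forced and leaves the remainder $u(q)$. By the last inequality the next $n-j-1$ digits must be $0$. To the left of $G$ the digit $i-1$ is forced and leaves a remainder at distance $|u(q)|+\ep(q)$ from $b(q)$. So the next $n-j-1$ digits must be $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Choose $\kappa$ and $C$ that work in Lemma \ref{l31} for all of $x_1,\ldots,x_k$. For a short closed interval $I$ with left endpoint $p$, let $n(I)$ be the largest $n$ with $|I|\le\kappa p^{-n}$. Divide $I$ into $2k+1$ equal closed intervals. Call $I$ \emph{admissible} if one of them, denoted $I^*$, lies in a cylinder of level $n(I)$ of each $x_i$. By Lemma \ref{l31}, $I$ is admissible if it lies in a cylinder of level $n_1$ of each $x_i$ and
\begin{equation}\label{e31}
\ep(p)m^{n(I)-n_1}\le\kappa,\qquad C\ep(p)p^{-n_1}<\frac{|I|}{2k+1}.
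\end{equation}
Indeed, each of the $k$ gaps $G$ then meets at most two of the $2k+1$ subintervals.

We check that $I_0=[m-2\delta,m-\delta]$ is admissible for small $\delta$. Here $\ep(p)=O(\delta)$ and $m^{n(I_0)}=O(1/\delta)$, so \eqref{e31} holds with a large $n_1$ independent of $\delta$. Let $w$ be a non-empty prefix of the base $m$ expansion of $x_i$ that does not end in zeros. Then $0<X_w(m)\le1$, and hence $\ep(q)<X_w(q)<1$ for $q$ slightly smaller than $m$. By \eqref{e21}, $I_0$ lies in a cylinder of level $n_1$ of $x_i$ when $\delta$ is small.

Now fix an integer $N\ge2$. Let $I\subset I_0$ be admissible, and divide $I^*$ into $N$ equal closed intervals. Let $I'$ be one of them, with left endpoint $p'$, and put $n_1=n(I)$. Then
\[
(p')^{-n_1}\le m|I|/\kappa\qquad\text{and}\qquad(p')^{n(I')-n_1}\le m(2k+1)N .
\]
So \eqref{e31} holds for $I'$, provided $\delta$ is small in terms of $N$. Thus every admissible interval in $I_0$ contains $N$ non-overlapping admissible intervals, each shorter by the factor $(2k+1)N$.

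The limit set of this construction lies in $\ub(x_1,\ldots,x_k)\cap I_0$. By the mass distribution principle its dimension is at least $\log N/\log((2k+1)N)$. Letting $N\to\infty$ proves the theorem.
\end{proof}

For the rest of the paper we fix two distinct points $x,y\in(0,1]$. Put $\kappa_1=\kappa m^{-7}$, where $\kappa$ works for both points. Call $q\in\ub(x,y)$ \emph{wide} if $|I_n(q)|>\kappa_1q^{-n}$ for infinitely many $n$.

\begin{lemma}\label{l32}
The following statements hold for a suitable $q_0<m$.
\begin{enumerate}[{\rm(i)}]
\item Suppose $E\subset(q_0,m]$ lies in a joint cylinder of level $n$, and $\diam E\le\kappa_1q^{-n}$ for some $q\in E$. Then $E$ meets at most $4$ joint cylinders of level $n+7$.
\item The bases in $\ub(x,y)\cap(q_0,m]$ that are not wide form a set of dimension at most $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{l31} to the convex hull of $E$, once for $x$ and once for $y$. For (ii), consider the bases with $|I_n(q)|\le\kappa_1q^{-n}$ for all $n\ge n_0$. By (i) they meet at most $m^{2n_0}4^j$ joint cylinders of level $n_0+7j$, each of length $O((2/3)^{7j})$. It remains to note that $\log4<\frac72\log\frac32$.
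\end{proof}

\section{Auxiliary proposition}\label{s4}

Let $\PP_n$ be the set of functions $\sum_{i=1}^nf_iq^{-i}$ with integer coefficients $|f_i|\le M$. Call a pair $(q,t)$ \emph{separated} if there is $R$ such that, for infinitely many $n$,
\[
|g(q)-tf(q)|\ge e^{-Rn}\qquad\text{for all }(f,g)\in\PP_n^2\setminus\{(0,0)\}.
\]

\begin{proposition}\label{p41}
There is $q_0<m$ such that
\[
\dim_H\{q\in\ub(x,y)\cap(q_0,m):(q,t(q))\text{ is not separated}\}<1 .
\]
\end{proposition}

The proof starts from the observation that $t$ jumps across a gap of $\ub(x)$, unless $\ub(y)$ has a matching gap at the same place.

\begin{lemma}\label{l42}
Let $q<q'$ belong to $\ub(x,y)$, and put $\Delta=q'-q$. Suppose that the two expansions of $x$ first differ at position $j$, and those of $y$ at position $j'$.
\begin{enumerate}[{\rm(i)}]
\item We have $|t(q')-t(q)|\le Cq^{-\min\{j,j'\}}$.
\item If $\Delta+|t(q')-t(q)|\le\delta q^{-j}$ and $\delta$ is sufficiently small, then $|t(q)q^{j'-j}-1|\le C\sqrt\delta$.
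\end{enumerate}
\end{lemma}

\begin{proof}
We use the identity $A_x(q)=\sum_{i\ge0}q^{-i}X_i(q)$, where $X_0=x$. For $i<j$, the $i$-th term is the value of $x-\pi_p(a_1\ldots a_i)$, both at $p=q$ and at $p=q'$. On $[q,q']$ this function has derivative $A_x(q)/q+O((i+1)q^{-i}+\Delta)$. Since $j\Delta=O(1)$, the terms with $i<j$ contribute $j\Delta A_x(q)/q+O(\Delta)$ to $A_x(q')-A_x(q)$.

For $i\ge j$ consider $(q')^{-i}X_i(q')$ and $q^{-i}(b(q)-X_i(q))$. These non-negative quantities do not increase with $i$, so they are $O(\Delta)$ by Lemma \ref{l22}. They are also $O(q^{-i})$, and hence $O(\sqrt{\Delta q^{-i}})$. Summing over $i\ge j$, and putting $\beta=qb(q)/(q-1)\asymp1$, we obtain
\[
\frac{A_x(q')}{A_x(q)}=1+\frac{j\Delta}q-\frac{\beta q^{-j}}{A_x(q)}+O\big(\sqrt{\Delta q^{-j}}\big).
\]
The same formula holds for $y$ and $j'$. Let $l=\min\{j,j'\}$. As $\Delta=O(q^{-l-|j-j'|})$, we have $|j-j'|\Delta=O(\sqrt{\Delta q^{-l}})$. Subtracting the two formulas therefore gives
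\[
\frac{A_x(q')}{A_y(q)}\big(t(q')-t(q)\big)=\beta\Big(\frac{q^{-j}}{A_x(q)}-\frac{q^{-j'}}{A_y(q)}\Big)+O\big(\sqrt{\Delta q^{-l}}\big).
\]
This proves (i). Under the hypothesis of (ii), the two terms in the bracket differ by $O(\sqrt\delta\,q^{-l})$, while the larger one is $\asymp q^{-l}$. Their quotient is $t(q)q^{j'-j}$, and (ii) follows.
\end{proof}

We also need a standard estimate for power series.

\begin{lemma}\label{l43}
For each $a>0$ there is $K$ with the following property. If $h(q)=\sum_{i\ge0}h_iq^{-i}$, with $|h_0|\ge a$ and all $|h_i|\le m$, and if $0<r<1$, then $\{q\in[3/2,m]:|h(q)|\le r\}$ is covered by $K$ intervals of length $Kr^{1/K}$.
\end{lemma}

\begin{proof}
Put $z=1/q$. By Jensen's formula $h$ has a bounded number of zeros $z_i$ in $|z|\le3/4$. The quotient $h/\prod(z-z_i)$ is bounded on $|z|\le5/6$, has no zeros in $|z|\le3/4$, and has modulus at least $a$ at $0$. By Harnack's inequality its modulus is bounded below on $|z|\le2/3$. All these bounds depend only on $a$ and $m$, and the lemma follows.
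\end{proof}

Next we set aside three small sets of bases. For $q\in\ub(x,y)$, let $(a_i)$ and $(c_i)$ be the expansions of $x$ and $y$, with $a_i=c_i=0$ for $i\le0$. Fix an integer $j_0$ with $(3/2)^{j_0}\ge2T$.

\begin{lemma}\label{l44}
There exist $R_0,\eta>0$, $0<\theta<1/(m+1)$ and $q_0<m$ such that each of the following conditions holds only on a subset of $\ub(x,y)\cap(q_0,m)$ of dimension less than one.
\begin{enumerate}[{\rm(a)}]
\item For infinitely many $n$, some non-zero $f\in\PP_n$ satisfies $|f(q)|<e^{-R_0n}$.
\item For some $|j|\le j_0$ and infinitely many $N$, we have $a_i=c_{i+j}$ for all but at most $\eta N$ indices $1\le i\le N$.
\item For infinitely many $N$, we have $X_i(q)\notin[\theta,1-\theta]$ for at least $\eta N/8$ indices $1\le i\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), multiply $f$ by a power of $q$ so that its first non-zero coefficient becomes the constant term, and apply Lemma \ref{l43}. The dimension is at most $K\log(2M+1)/(R_0-\log m)$, which is small for large $R_0$.

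In case (b) the base satisfies
\[
x-q^jy-\sum_{i\le N}(a_i-c_{i+j})q^{-i}=O((2/3)^N),
\]
where the sum runs over all integers $i\le N$. The coefficient of the highest power of $q$ on the left is $-y$, $x-y$ or $x$, according as $j>0$, $j=0$ or $j<0$. Since $x\ne y$, Lemma \ref{l43} applies after division by $q^{\max\{j,0\}}$, with a constant $K$ independent of $\eta$. The number of possible left sides is $O(e^{\eta'N})$, where $\eta'\to0$ as $\eta\to0$. So the dimension is at most $K\eta'/\log(3/2)$. We fix $\eta$ so that this is less than one.

For (c), choose $\ell\ge2$ with $2m^{-\ell}\le\eta/16$, put $\theta=m^{-\ell}/3$, and assume $\ep(q_0)\le\theta$. If $X_i(q)\notin[\theta,1-\theta]$, then $a_{i+1}\ldots a_{i+\ell}$ is $0^\ell$ or $M^\ell$. Apply Chernoff's bound to each residue class of $i$ modulo $\ell$. It shows that, for some $\zeta>0$, only $O(m^{(1-\zeta)N})$ words of length $N+\ell$ have at least $\eta N/8$ such positions. So the dimension is at most $(1-\zeta)\log m/\log q_0$, which is less than one for $q_0$ near $m$.
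\end{proof}

\begin{proof}[Proof of Proposition \ref{p41}]
Let $\mathcal E$ be the set of $q\in\ub(x,y)\cap(q_0,m)$ for which $(q,t(q))$ is not separated and none of (a), (b), (c) holds. By Lemma \ref{l44} it is enough to show that $\dim_H\mathcal E<1$. Let $\Gamma$ be a large integer, to be chosen at the end, and put $N=\Gamma n$.

Take $q\in\mathcal E$. For every large $n$ there is a non-zero pair $(f,g)\in\PP_n^2$ with $|g(q)-t(q)f(q)|<e^{-R_0n}m^{-2N}$. Since (a) fails, $f\ne0$ and $|f(q)|\ge e^{-R_0n}$. So $\varphi=g/f$ satisfies $|t(q)-\varphi(q)|\le m^{-2N}$.

The elements of $\PP_n$ and their first two derivatives are uniformly bounded. Hence there is an integer $\Gamma_0$, independent of $\Gamma$, such that the following holds for $n_0=\Gamma_0n$ and large $n$. On $I=I_{n_0}(q)$ we have $|f|\ge e^{-R_0n}/2$ and $|\varphi''|\le Ce^{3R_0n}$, and the oscillation of $\varphi'$ is at most $1$. For each triple $(f,g,I)$ with these properties put
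\[
E:=\{p\in I\cap\ub(x,y)\cap(q_0,m):|t(p)-\varphi(p)|\le m^{-2N}\}.
\]
There are at most $m^{\Gamma_1n}$ triples, with $\Gamma_1$ independent of $\Gamma$. Every $q\in\mathcal E$ lies in one of the sets $E$ for all large $n$. We distinguish two cases, using a large constant $\Lambda$.

\smallskip
\emph{Case I. $|\varphi'|\ge\Lambda$ on $I$.} Let $p,p'\in E$ lie in the same joint cylinder of level $i\in[n_0,N]$. By Lemma \ref{l42} (i),
\[
\Lambda|p-p'|\le Cp^{-i}+2m^{-2N}.
\]
We fix $\Lambda$ so large that this implies $|p-p'|\le\kappa_1p^{-i}$. By Lemma \ref{l32} (i), $E$ then meets at most $4^{N/7+1}\le4m^{N/2}$ joint cylinders of level $N$.

\smallskip
\emph{Case II. $|\varphi'|\le\Lambda+1$ on $I$.} Let $L$ be a large integer. Call a word $w$ \emph{rich} if, for every word $v$ of length $L$, the expansion of $x$ in some base from $E$ begins with $wv$. We claim that the following holds if $L$ is large in terms of $\Lambda$ and $\theta$, and $n$ is large.

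\smallskip
\noindent\textbf{Claim.} \emph{Let $q\in E$ and $n_0<i\le N$. Suppose that $a_1\ldots a_{i-1}$ is rich and $X_i(q)\in[\theta,1-\theta]$. Then there is an integer $j$ with $|t(q)q^j-1|<1/10$ and $|Y_{i+j}(q)-X_i(q)|\le\theta$.}

\smallskip
The first inequality determines $j$ from $q$ and implies $|j|\le j_0$. To prove the claim, assume first that $a_i>0$. Choose $q_-,q_+\in E$ in which the expansion of $x$ begins with
\[
a_1\ldots a_{i-1}(a_i-1)M^{L-1}\qquad\text{and}\qquad a_1\ldots a_{i-1}a_i0^{L-1},
\]
respectively. Put $\delta=(2/3)^L$. By Lemma \ref{l22} we have $0<q_+-q_-=O(\delta q^{-i})$. The definition of $E$ then gives $t(q_+)-t(q_-)=O(\delta q^{-i})$ for large $n$. By Lemma \ref{l42} (ii), the expansions of $y$ in the bases $q_\pm$ first differ at a position $i+j$ with $t(q_-)q_-^j=1+O(\sqrt\delta)$. By Lemma \ref{l42} (i), the same estimate holds at $q_+$ and at $q$, since all three bases lie in $I$.

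Let $w=a_1\ldots a_i$, and let $w'$ consist of the first $i+j$ digits of $y$ in base $q_+$. By Lemma \ref{l22} both $X_w(q_+)$ and $Y_{w'}(q_+)$ are $O(\delta)$. Lemma \ref{l23}, with $q_*=q_+$, now gives
\[
|Y_{w'}(q)-X_w(q)|\le C\sqrt\delta+o(1)\le\theta .
\]
In particular $Y_{w'}(q)\in[0,1]$. So the unique $q$-expansion of $y$ begins with $w'$, and $Y_{w'}(q)=Y_{i+j}(q)$.

If $a_i=0$, use the words $a_1\ldots a_{i-1}0M^{L-1}$ and $a_1\ldots a_{i-1}10^{L-1}$, and compare $q$ with $q_-$ instead. At $q_-$ both remainders are $1+O(\delta)$, and the rest of the argument is unchanged. This proves the claim.

If the conclusion of the claim holds at $i-1$ and at $i$, then $a_i=c_{i+j}$. Indeed,
\[
|a_i-c_{i+j}|=\big|q(X_{i-1}-Y_{i+j-1})-(X_i-Y_{i+j})\big|\le(m+1)\theta<1 .
\]
Take $\Gamma\ge8\Gamma_0/\eta$. Let $q\in\mathcal E\cap E$, with $n$ large in terms of $q$. Suppose that fewer than $\eta N/8$ of the prefixes $a_1\ldots a_{i-1}$, $1\le i\le N$, are not rich. Since (c) fails, the claim applies to all but $3\eta N/8$ indices $i\le N$. Then $a_i=c_{i+j}$ for all but $\eta N$ indices, which contradicts the failure of (b). So at least $\eta N/8$ of these prefixes are not rich, and at least $\eta N/(8L)$ of those have lengths in one residue class modulo $L$.

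We count the words $a_1\ldots a_N$ with this property. Fix the residue class. Consider the tree of all prefixes, with lengths in this class, of the expansions of $x$ in bases from $E$. Every vertex has at most $m^L$ children, and a vertex that is not rich has at most $m^L-1$. Choose a shortest vertex at random, and descend by choosing children uniformly until the length is at least $N$. A vertex with at least $\eta N/(8L)$ ancestors that are not rich is reached with probability at least $m^{-N-L}(1-m^{-L})^{-\eta N/(8L)}$. Hence the number of words is at most
\[
Lm^{N+L}(1-m^{-L})^{\eta N/(8L)}=O(m^{(1-\zeta)N}),
\]
where $\zeta\in(0,1/2)$ depends on neither $\Gamma$ nor $q_0$.

\smallskip
Combining the two cases, we obtain for each large $n$ a family of $O(m^{\Gamma_1n+(1-\zeta)\Gamma n})$ intervals of length $O(q_0^{-\Gamma n})$. Every $q\in\mathcal E$ is covered by all but finitely many of these families. Therefore
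\[
\dim_H\mathcal E\le\Big(1-\zeta+\frac{\Gamma_1}\Gamma\Big)\frac{\log m}{\log q_0}.
\]
This is less than one when $\Gamma$ is large and $q_0$ is near $m$.
\end{proof}

\section{Intersections at a fixed base}\label{s5}

In this section $q<m$ is close to $m$, $t\in[1/T,T]$, and $S_w=S_w^q$. Put
\[
P:=2H(q)-\log q=(2d(q)-1)\log q>0 .
\]
For a pair $\om=(u,v)$ of words of length $n$ define
\[
F_\om(s):=q^{-n}s+\pi_q(v)-t\pi_q(u).
\]
The map $S_u\times S_v$ sends the line $\{(z,z'):z'-tz=s\}$ to the line $\{z'-tz=F_\om(s)\}$. If $(q,t)$ is separated, then the maps $F_\om$ given by any set of pairs of a common length form an exponentially separated system. This gives an upper bound for the number of pairs near any line.

\begin{lemma}\label{l51}
Suppose $(q,t)$ is separated, and let $\eta,K>0$. There exist $p>q$ and $n$ such that, for every $s\in\R$,
\[
\#\{\om\in\LL_n(\us_p)^2:|F_\om(0)-s|\le Kq^{-n}\}\le e^{n(P+\eta)}.
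\]
\end{lemma}

\begin{proof}
By Lemma \ref{l21} (i) we can choose $p>q$ and $N$ with $\#\LL_N(\us_p)\le e^{N(H(q)+\eta/4)}$. Let $\mu$ be the natural measure for $\Omega=\LL_N(\us_p)^2$. Since $P>0$, we have $q^{-N}\#\Omega>1$. Let $n=kN$. Every pair to be counted belongs to $\Omega^k$, and it contributes mass $(\#\Omega)^{-k}$ to the interval of radius $(K+C)q^{-n}$ about $s$. By Lemma \ref{l24} (i), for each $a\in(0,1)$ the number of pairs is at most a constant, independent of $k$ and $s$, times $(\#\Omega)^kq^{-an}$. Now take $a$ near $1$ and $k$ large.
\end{proof}

The matching lower bound needs more preparation. Put $\rho=1/20$ and
\[
Q_i:=[i\rho,1-i\rho],\qquad J_i:=\{z'-tz:z,z'\in Q_i\}\qquad(i=1,2,3).
\]
The $\rho$-neighbourhood of $J_3$ lies in $J_2$. Call a word $w$ \emph{safe} if $S_v(Q_1)\subset(\ep(q),1)$ for every suffix $v$ of $w$, including the empty one. Let $W_n$ be the set of safe words of length $n$ with $S_w(Q_1)\subset\inter Q_1$. A concatenation of words from these sets is again such a word. For a given word, both conditions persist under small changes of $q$.

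By \eqref{e23} we can fix $\kappa_2\in(0,\rho/(2T)]$ with the following property. If $q'\in\ub(x,y)$ and $w$ consists of the first $n$ digits of $x$ in base $q'$, then
\begin{equation}\label{e51}
|I_n(q')|>\kappa_1(q')^{-n}\quad\Longrightarrow\quad|X_w(I_n(q'))|\ge3\kappa_2 .
\end{equation}

\begin{lemma}\label{l52}
There is $L_0$ with $(2/3)^{L_0}<\kappa_2/3$ such that the following statements hold for all $q$ close to $m$ and all $t\in[1/T,T]$.
\begin{enumerate}[{\rm(i)}]
\item Every word of length at most $L_0$ is safe.
\item Every segment in $[0,1]^2$ of slope $t$ and horizontal length $\kappa_2$ meets at least two of the squares $S_u(Q_3)\times S_v(Q_3)$ with $|u|=|v|=L_0$.
\item If $s\in J_2$ and $n$ is a positive multiple of $L_0$, then $s\in F_\om(J_3)$ for at least two pairs $\om\in W_n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (ii), for $q=m$. The intervals $S_u(\inter Q_3)$ cover $7/10$ of each $m$-adic interval of level $L_0$. For large $L_0$ they therefore cover more than $2/3$ of every interval in $[0,1]$ of length at least $\kappa_2/T$. So the open squares cover more than a third of the segment, and a single square cannot do this. The segments form a compact family, so the conclusion persists for $q$ close to $m$.

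For (i), if $z\in Q_1$ and $|v|\le L_0$, then $S_v(z)$ and $b(q)-S_v(z)$ are both at least $\rho m^{-L_0}$. This exceeds $\ep(q)$ for $q$ close to $m$.

For (iii), the line $z'-tz=s$ meets $Q_2^2$. Apply (ii) to the segment of this line centred at a point of $Q_2^2$. Its coordinates stay within $\rho/4$ of $Q_2$, and $q^{-L_0}<\rho/2$. So the two pairs given by (ii) lie in $W_{L_0}^2$. This settles $n=L_0$, and the general case follows by iteration since $J_3\subset J_2$.
\end{proof}

The next lemma shows that safe words carry all the entropy. Approximation from inside by subshifts of finite type is used for a similar purpose in \cite{KKL,KKLL}.

\begin{lemma}\label{l53}
Let $W_n'=\{w\in W_n:S_w(Q_1)\subset Q_3\}$. If $q$ is close to $m$, then
\[
\liminf_{n\to\infty}\tfrac1n\log\#W_n'\ge H(q).
\]
\end{lemma}

\begin{proof}
Fix a word $f$ such that $S_f([0,b(q)])\subset Q_3$ for all $q$ close to $m$. Take $p<q$ from Lemma \ref{l21} (ii), with $\eta$ small. Since $H(p)$ is near $\log m$, the base $p$ is near $m$. So we may assume that $f(0M)^\infty\in\vs_p$. On $\vs_p$ we have $\pi_q\le(p/q)\pi_p\le p/q$, and by symmetry
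\[
\pi_q(\vs_p)\subset[\ep(q)+\delta,1-\delta],\qquad\text{where }\delta=1-p/q .
\]
Choose $r$ larger than the memory of $\vs_p$ and such that $b(q)q^{-r}<\delta$.

Let $w\in\LL_n(\vs_p)$ begin with $f$ and end with a prefix of $(0M)^\infty$ of length at least $r$. We check that $w\in W_n'$. If $v$ is a suffix of $w$ with $|v|\ge r$, then $S_v(Q_1)$ lies at distance less than $\delta$ from a point of $\pi_q(\vs_p)$. If $2\le|v|<r$, then $v$ begins with $0M$ or $M0$. So $S_v(Q_1)$ has distance at least $M/m^2>\ep(q)$ from both $0$ and $b(q)$. Shorter suffixes are covered by Lemma \ref{l52} (i). Thus $w$ is safe, and $S_w(Q_1)\subset Q_3$ by the choice of $f$.

In a transitive subshift of finite type, any two words can be joined by a word of length at most some constant $g$. So every word of $\vs_p$ of length $n-|f|-2g-r$ occurs in some $w$ as above, at one of $g+1$ positions. Here the length of $w$ is made equal to $n$ by prolonging its periodic end. Hence the lower limit is at least $H(p)>H(q)-\eta$.
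\end{proof}

We can now prove the lower bound. It is essential that it holds for every position $s$.

\begin{proposition}\label{p54}
Suppose $(q,t)$ is separated, and $q^{-n}\notin Z$ for all $n\ge1$. For every $\eta>0$ there is $n$ such that, for every $s\in J_2$,
\[
\#\{\om\in W_n^2:\dist(F_\om^{-1}(s),J_3)\le3\rho/4\}\ge e^{n(P-\eta)}.
\]
\end{proposition}

\begin{proof}
We may assume $4\eta<P$, and we prove the statement with $4\eta$ in place of $\eta$. Put
\[
\Omega_n(s):=\{\om\in W_n^2:\dist(F_\om^{-1}(s),J_3)\le\rho/2\}.
\]

\emph{Step 1. Almost every position.} By Lemma \ref{l53} there is a multiple $n_1$ of $L_0$ with
\[
q^{-n_1}(\#W_{n_1}')^2\ge e^{n_1(P-\eta)}>1 .
\]
Let $\mu$ be the natural measure for $(W_{n_1}')^2$. It is supported in $J_3$, and it is absolutely continuous by Lemma \ref{l24} (ii). Define
\[
G:=\Big\{s\in\R:\liminf_{k\to\infty}\frac1{kn_1}\log\#\Omega_{kn_1}(s)\ge P-\eta\Big\}.
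\]
With $r=\rho q^{-kn_1}/2$, self-similarity gives $\#\Omega_{kn_1}(s)\ge(\#W_{n_1}')^{2k}\mu([s-r,s+r])$. So $G$ contains every point where $\mu$ has positive derivative. In particular $G\cap J_3$ has positive Lebesgue measure.

If $\om\in W_{kn_1}^2$, then $F_\om(G)\subset G$. By Lemma \ref{l52} (iii), every $s\in J_2$ therefore lies in arbitrarily short intervals $F_\om(J_3)$ of which $G$ fills a fixed positive proportion. By the Lebesgue density theorem, $G$ has full measure in $J_2$.

\smallskip
\emph{Step 2. A Markov chain.} Let $n$ be a large multiple of $n_1$. Divide $J_2$ into $K\le Cq^n$ equal intervals of length at most $\rho q^{-n}/8$. In the $i$-th interval choose a point $z_i$ that maximizes $\#\Omega_n$, and write $\Omega^i=\Omega_n(z_i)$. By Lemma \ref{l52} (iii) we have $\#\Omega^i\ge2$. Call $i$ \emph{poor} if $\#\Omega^i<e^{n(P-2\eta)}$. By Step 1, the proportion $\beta_n$ of poor indices tends to zero.

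Choose a continuous partition of unity $(\chi_i)$ on $J_2$ such that $\chi_i(s)>0$ implies $|s-z_i|\le\rho q^{-n}/4$. Define a Markov chain as follows. Given $s_{k-1}\in J_2$, choose $i_k=i$ with probability $\chi_i(s_{k-1})$. Then choose $\om_k$ uniformly from $\Omega^{i_k}$, and put $s_k=F_{\om_k}^{-1}(s_{k-1})$. We have
\begin{equation}\label{e52}
\dist(s_k,J_3)\le3\rho/4\qquad\text{for }k\ge1,
\end{equation}
so the chain stays in $J_2$. Its transition operator preserves continuous functions. Put
\[
\psi(s):=\sum_i\chi_i(s)\log\#\Omega^i\ \ge\ \log2 .
\]

\emph{Step 3. Stationary measures.} We show that, if $n$ is large, every stationary probability measure $\nu$ satisfies
\begin{equation}\label{e53}
\int\psi\,d\nu\ge n(P-3\eta).
\end{equation}
It is enough to consider ergodic $\nu$. Start the chain with law $\nu$. Then $(\om_k)$ is a stationary ergodic process; let $h$ be its entropy. Since the $s_k$ are bounded, $s_k=\Pi(\om_{k+1}\om_{k+2}\ldots)$. Given $s_1$, the sequence $\om_2\om_3\ldots$ is independent of $\om_1$. Hence
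\[
h=\HH(\om_1\mid\om_2,\om_3,\ldots)=\HH(\om_1\mid s_1).
\]
Moreover,
\[
\HH(\om_1\mid s_0)\ge\HH(\om_1\mid s_0,i_1)=\HH(\om_1\mid i_1)=\int\psi\,d\nu>0 .
\]
Thus the left side in Lemma \ref{l24} (iii) is smaller than $h$, and so it equals $n\log q$. It follows that
\[
n\log q+\int\psi\,d\nu\le h\le\HH(\om_1)\le\HH(i_1)+\HH(\om_1\mid i_1)=\HH(i_1)+\int\psi\,d\nu .
\]
Therefore $\HH(i_1)\ge n\log q\ge\log K-\log C$.

Let $a$ be the probability that $i_1$ is poor. If $a>0$, then $\HH(i_1)\le\log2+\log K+a\log\beta_n$, and so
\[
a\le\frac{\log(2C)}{\log(1/\beta_n)} .
\]
This bound tends to zero and does not depend on $\nu$. Since $\int\psi\,d\nu\ge(1-a)n(P-2\eta)$, we obtain \eqref{e53}.

\smallskip
\emph{Step 4. Every position.} Fix $n$ such that \eqref{e53} holds. For all large $k$ and every starting point $s\in J_2$ we have
\[
\frac1k\sum_{j=0}^{k-1}\mathbb E_s\,\psi(s_j)\ge n(P-4\eta).
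\]
Otherwise, a weak limit of the averaged laws of $s_0,\ldots,s_{k-1}$ would be a stationary measure violating \eqref{e53}.

When $s_0=s$ is fixed, $s_j$ is determined by $\om_1,\ldots,\om_j$. Hence
\[
\HH(\om_1,\ldots,\om_k)\ge\sum_{j=0}^{k-1}\HH(\om_{j+1}\mid\om_1,\ldots,\om_j,i_{j+1})=\sum_{j=0}^{k-1}\mathbb E_s\,\psi(s_j).
\]
So the concatenation $\om_1\ldots\om_k\in W_{kn}^2$ takes at least $e^{kn(P-4\eta)}$ values. Together with \eqref{e52}, this proves the proposition with $kn$ in place of $n$.
\end{proof}

\section{Local dimension of $\ub(x,y)$}\label{s6}

Call $q\in\ub(x,y)\cap(q_0,m)$ \emph{regular} if it is wide, the pair $(q,t(q))$ is separated, and $q^{-n}\notin Z$ for all $n\ge1$. By Lemma \ref{l32} (ii), Proposition \ref{p41} and $\dim_HZ=0$, the other bases in $\ub(x,y)\cap(q_0,m)$ form a set of dimension at most some $\gamma<1$. This remains true when $q_0$ is increased.

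Fix a regular base $q_*$. We use the notation of Section \ref{s5} for the base $q_*$ and the slope $t=t(q_*)$. We begin with the upper bound.

\begin{proposition}\label{p61}
We have $\dl(\ub(x,y),q_*)\le2d(q_*)-1$. The local dimensions of $\ub(x)$ and $\ub(y)$ at $q_*$ are at most $d(q_*)$.
\end{proposition}

\begin{proof}
The set $\ub(x)\cap(q_*-\delta,q_*+\delta)$ meets at most $\#\LL_n(\us_{q_*+\delta})$ cylinders of level $n$, each of length $O((q_*-\delta)^{-n})$. The same holds for $y$. So the second assertion follows from the continuity of $H$.

For the first assertion let $\eta>0$. Take $p$ and $n$ from Lemma \ref{l51}, with $K=(1+T)b(q_*)+1$. Let $n_0$ be so large that $I_{n_0}(q_*)$ lies to the left of $p$, and put $E=\ub(x,y)\cap I_{n_0}(q_*)$.

Consider a joint cylinder of level $l\ge n_0$ that meets $E$, given by words $w,w'$. By Lemma \ref{l23} there is $s$ such that $Y_{w'}-tX_w=s+o(1)$ on this cylinder. Here $o(1)$ refers to $n_0\to\infty$ and is uniform in the cylinder. Let $q\in E$ lie in it, and let $u,v$ be the next $n$ digits of $x$ and $y$ in base $q$. Then $u,v\in\LL_n(\us_p)$ and
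\[
|F_{(u,v)}(0)-s|\le(1+T)b(q_*)q_*^{-n}+o(1)\le Kq_*^{-n}.
\]
So for large $n_0$ there are at most $e^{n(P+\eta)}$ possible pairs $(u,v)$. By induction, $E$ meets at most $e^{kn(P+\eta)}$ joint cylinders of level $n_0+kn$. Hence
\[
\dim_HE\le\frac{P+\eta}{\log\inf I_{n_0}(q_*)} .
\]
Since $I_{n_0}(q_*)$ is a neighbourhood of $q_*$, it remains to let $n_0\to\infty$ and $\eta\to0$.
\end{proof}

For the lower bound we transfer Proposition \ref{p54} to the space of bases.

\begin{proposition}\label{p62}
We have $\dl(\ub(x,y),q_*)\ge2d(q_*)-1$. The local dimensions of $\ub(x)$ and $\ub(y)$ at $q_*$ are at least $d(q_*)$.
\end{proposition}

\begin{proof}
Fix $0<\eta<P$ and $0<\delta<m-q_*$, and take $n$ from Proposition \ref{p54}. Since $q_*$ is wide, there are arbitrarily large $n_0$ such that $I=I_{n_0}(q_*)$ has length greater than $\kappa_1q_*^{-n_0}$. Below, $o(1)$ refers to $n_0\to\infty$ along these values.

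We take $n_0$ so large that $I\subset(q_*-\delta,q_*+\delta)$. We also require that, for every base $q\in I$, all words of length $L_0$ and all words of $W_n$ are safe, and $S_u^q(Q_1)\subset\inter Q_1$ for $u\in W_n$.

We build a tree whose vertices are pairs $(w,w')$ of words of equal length. Each vertex carries a compact interval $D\subset I$ with $X_w(D)=Q_1$. Its \emph{position} is the value of $Y_{w'}-tX_w$ at the left endpoint of $D$. All positions will lie in $J_2$. We use the identity
\begin{equation}\label{e61}
Y_{w'}-tX_w=\pi_q(v)-t\pi_q(u)+q^{-|u|}\big(Y_{w'v}-tX_{wu}\big)\qquad(|u|=|v|).
\end{equation}

\emph{The root.} Let $w_0,w_0'$ be the words defining $I$. By Lemma \ref{l23} there is $s_0$ such that $Y_{w_0'}-tX_{w_0}=s_0+o(1)$ on $I$. By \eqref{e51} the interval $X_{w_0}(I)$ has length at least $3\kappa_2$. Consider the segment of the line $z'-tz=s_0$ that lies over the central subinterval of $X_{w_0}(I)$ of length $\kappa_2$. On $I$, both $X_{w_0}$ and $Y_{w_0'}$ take values in $[0,1+\ep(q_*)+o(1)]$. We may assume $\ep(q_0)<\kappa_2/(2T)$, and then the segment lies in $[0,1]^2$.

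By Lemma \ref{l52} (ii) the segment meets a square $S_{u_0}(Q_3)\times S_{v_0}(Q_3)$ with $|u_0|=|v_0|=L_0$. Since $q_*^{-L_0}<\kappa_2/3$, the interval $S_{u_0}([0,1])$ lies in $X_{w_0}(I)$, at distance at least $\kappa_2/2$ from its endpoints. So for large $n_0$ the function $X_{w_0u_0}$ maps a compact subinterval of $I$ onto $Q_1$. We take $(w_0u_0,w_0'v_0)$ as the root. By \eqref{e61} its position is $F_{(u_0,v_0)}^{-1}(s_0)+o(1)$. This is within $o(1)$ of $J_3$, so it lies in $J_2$.

\emph{The children.} Let $(w,w')$ be a vertex with interval $D$ and position $s\in J_2$. Choose $\lceil e^{n(P-\eta)}\rceil$ of the pairs $\om=(u,v)$ given by Proposition \ref{p54} for this $s$. The children are the pairs $(wu,w'v)$. Since $S_u^q(Q_1)\subset\inter Q_1$ for $q\in I$, the function $X_{wu}$ maps a compact subinterval of $D$ onto $Q_1$.

By Lemma \ref{l23} and \eqref{e61}, the position of the child is $F_\om^{-1}(s)+o(1)$, uniformly over all vertices. For large $n_0$ the error is less than $\rho/4$, so this position again lies in $J_2$. The errors do not accumulate, because the children of each vertex are chosen from its actual position.

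\emph{The limit set.} Along an infinite branch the intervals $D$ shrink to a base $q\in I$. The remainders $X_w(q)$ and $Y_{w'}(q)$ stay bounded along the branch. So the branch gives $q$-expansions $w_0u_0u_1u_2\ldots$ of $x$ and $w_0'v_0v_1v_2\ldots$ of $y$.

These expansions are unique. Their first $n_0$ digits are forced because $q\in I$. For $k\ge1$ the values $\pi_q(u_ku_{k+1}\ldots)$ and $\pi_q(v_kv_{k+1}\ldots)$ lie in $Q_1$. Since all blocks $u_k,v_k$ with $k\ge0$ are safe, all later remainders lie in $(\ep(q),1)$. By \eqref{e21} we conclude that $q\in\ub(x,y)$.

Suppose two branches separate within $k$ generations. Then the expansions of $x$ or those of $y$ differ within the first $n_0+L_0+kn$ digits. By Lemma \ref{l22}, the two bases are at distance at least $c\,(q_*+\delta)^{-kn}$, where $c>0$ does not depend on $k$. The mass distribution principle gives
\[
\dim_H\big(\ub(x,y)\cap(q_*-\delta,q_*+\delta)\big)\ge\frac{P-\eta}{\log(q_*+\delta)} .
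\]
Letting $\eta,\delta\to0$ proves the first assertion.

For the second assertion, take any large $n$ and build the root as above. Now ignore $y$, and use all words of $W_n$ as children at every vertex. The same argument shows that $\dl(\ub(x),q_*)\ge\log\#W_n/(n\log q_*)$. By Lemma \ref{l53} this gives $\dl(\ub(x),q_*)\ge d(q_*)$. This argument used only that $q_*$ is wide and close to $m$, so it also applies with $x$ and $y$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Propositions \ref{p61} and \ref{p62} the formulas hold at every regular base. The remaining bases in $\ub(x,y)\cap(q_0,m)$ form a set of dimension at most $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Since $d$ is continuous and $d(m)=1$, we can increase $q_0$ so that $2d-1>\gamma$ on $(q_0,m]$. Let $I\subset(q_0,m)$ be an open interval. By Theorem \ref{t2} and the countable stability of Hausdorff dimension,
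\begin{equation}\label{e62}
\dim_H(\ub(x,y)\cap I)\le\max\Big\{\gamma,\ \sup\{2d(q)-1:q\in I\text{ regular}\}\Big\}.
\end{equation}
For regular $q\in I$, Theorem \ref{t2} also gives $d(q)\le\dim_H(\ub(x)\cap I)$ and $d(q)\le\dim_H(\ub(y)\cap I)$. This proves (i).

For (ii) let $q\in(q_0,m]$. By \eqref{e62} and the continuity of $d$, we have $\dl(\ub(x,y),q)\le2d(q)-1$. If $\dl(\ub(x,y),q)>\gamma$, then every neighbourhood of $q$ contains a regular base. Theorem \ref{t2} and the continuity of $d$ then give the reverse inequality.
\end{proof}

\section{Final remarks}\label{s7}

Theorem \ref{t1} holds for any number of points, but the exact formula has been proved only for two. For $k$ points the relative position lies in $\R^{k-1}$, and one would need higher-dimensional versions of Lemma \ref{l24} and Proposition \ref{p41}.

\medskip
\noindent{\bf Question 1.} Let $x_1,\ldots,x_k$ be distinct, with $k\ge3$. Does Theorem \ref{t2} hold for $\ub(x_1,\ldots,x_k)$ with $1-k(1-d(q))$ in place of $2d(q)-1$?

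\medskip
The restriction to bases near $M+1$ enters in two essential ways. It makes $2d(q)-1$ larger than our bound for the exceptional set. It also provides the thickness, in Lemma \ref{l52}, that keeps the Markov chain inside $J_2$.

\medskip
\noindent{\bf Question 2.} If $x/y$ is irrational, is $\dl(\ub(x,y),q)\le\max\{0,2d(q)-1\}$ for every $q\in(1,M+1]$?

\end{document}
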